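\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\Cox}{\hfill\rule{6pt}{6pt}\par\bigskip}

\title{The Dickman law for forest fires on lines and strips\\ with ignition only at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study forests in which every fire starts at the origin. On $\Z_+$, Volkov proved that the time between burnouts of site $n$, divided by $\log n$, has a Dickman limit. We find the exact law of this time for arbitrary growth rates and burning ranges, in discrete or continuous space. It yields a necessary and sufficient condition for the Dickman limit, the optimal rate of convergence, and a sharp form of a conjecture of Comets, Menshikov and Volkov.

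We then prove the Dickman law on every infinite quasi-transitive graph with $p_c=1$, although there the burnouts need not form a renewal process. The time scale is $\kappa^{-1}\log n$, where $\kappa$ is the least number of vertices separating the two ends of the graph.
\end{abstract}

\section{Introduction and results}

Let a tree appear at each vacant site of $\Z_+$ at rate one, starting from an empty forest. A tree appearing at $0$ catches fire at once, and the fire destroys the whole run of trees attached to it. Volkov \cite{V} proved that the time between two burnouts of site $n$, divided by $\log n$, converges in law to a random variable $\xi$ with $\P(\xi>u)=\rho(u)$. Here $\rho$ is the Dickman function: $\rho=1$ on $[0,1]$ and $u\rho(u)=\int_{u-1}^u\rho$ for $u\ge1$. Equivalently,
\begin{equation}\label{dick}
1-\E e^{-s\xi}=e^{-E_1(s)},\qquad E_1(s)=\int_s^\infty\frac{e^{-t}}t\rmd t .
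\end{equation}

The proof rests on a site-by-site recursion for Laplace transforms, found earlier by van den Berg and T\'oth \cite{BT}, which uses the fact that one vacant site stops a fire. Comets, Menshikov and Volkov \cite{CMV} introduced two extensions:
\begin{itemize}
\item[(i)] site $y$ has growth rate $\lambda_y\in[c_1,c_2]\subset(0,\infty)$, and a burning tree ignites the next $r$ sites;
\item[(ii)] trees are intervals of radius $1$ whose centres arrive on $\R_+$ at unit rate.
\end{itemize}
They bounded the expected time to reach $x$ by $(\log x)^{1/\log2+o(1)}$. They conjectured that the true order is $\log x$, and verified this for (i) with $r=1$. We know of no later improvement; the paper \cite{BV} concerns a different extension, with delays. For other graphs, \cite[Theorem 3]{V} gives exponential tails for burning times on transitive graphs with $p_c<1$ and at most one infinite cluster.

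In this section we solve exactly a model that contains (i) and (ii), and prove the conjecture together with the constant and the limit law. In Section~\ref{sec_gen} we treat all quasi-transitive graphs with $p_c=1$ (Theorem~\ref{t3}), which requires a different method.

Let a {\it tree} be a closed interval $[a,b]$ with $0\le a<b$. Trees arrive according to a Poisson process of intensity $\nu\otimes\mathrm{d}t$, where $\nu\{a<x\}<\infty$ for every $x$. When a tree with $a=0$ arrives, the component $[0,R]$ of the union of the standing trees is burnt, and we say that the fire {\it reaches} each $x\le R$. Model (i) has the trees $[y,y+r]$ with rates $\lambda_y$, and model (ii) has the trees $[(y-1)_+,y+1]$. In the original model, site $n$ burns when $n+1$ is reached.

Fix $x>0$ and discard the trees with $a\ge x$, which play no role in reaching $x$. A fire that reaches $x$ then leaves the forest empty, so the times between such fires are i.i.d.\ copies of the first one, $\tau=\tau_x$. Let $M=M_x$ be the first time at which the trees that have arrived, burnt or not, cover $[0,x]$. We assume that $M<\infty$ a.s., and put $F(t)=\P(M\le t)$. Since arrivals in disjoint time intervals are independent,
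\begin{equation}\label{subm}
1-F(t+u)\le(1-F(t))(1-F(u)).
\end{equation}

Call a finite sequence of trees {\it prime} if, when they are planted in this order in an empty forest, $x$ is reached at the last step and not before. We postpone the proof of the next lemma to Section~\ref{sec_pf}.

\begin{lemma}\label{cycle}
If a sequence of $m$ trees covers $[0,x]$, then for some $k\ge1$ exactly $k$ of its $m$ cyclic shifts are concatenations of primes, and each of these consists of $k$ primes. If it does not cover $[0,x]$, no shift is such a concatenation.
\end{lemma}

Let $V_i=U_1\cdots U_{i-1}(1-U_i)$, with $U_i$ i.i.d.\ uniform on $[0,1]$, be the stick-breaking sequence, and let $\gamma$ be Euler's constant.

\begin{thm}\label{t1}
For all $s,t>0$,
\begin{align}
1-\E e^{-s\tau}&=\exp\Big(-\int_0^\infty e^{-su}F(u)\frac{\mathrm{d}u}u\Big),\label{spitzer}\\
\P(\tau>t)&=\E\prod_{i\ge1}\big(1-F(tV_i)\big).\label{stick}
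\end{align}
Moreover $\E\tau=\exp(\gamma+\E\log M)$. In particular, $\E M\le\E\tau\le e^\gamma\,\E M$.
\end{thm}
{\sl Proof.} Let $\lambda=\nu\{a<x\}$ and $z=\lambda/(\lambda+s)$. Successive trees are i.i.d.\ and independent of their arrival times. Let $q_m$ be the probability that the first $m$ trees cover $[0,x]$, and $p_{m,k}$ the probability that they form a concatenation of $k$ primes. Then $(\E e^{-s\tau})^k=\sum_mp_{m,k}z^m$. Lemma~\ref{cycle} and invariance under cyclic shifts give $m\sum_kp_{m,k}/k=q_m$. Hence
\[
-\log(1-\E e^{-s\tau})=\sum_{m\ge1}\frac{q_mz^m}m
=\int_0^\infty e^{-su}\sum_{m\ge1}q_me^{-\lambda u}\frac{(\lambda u)^m}{m!}\,\frac{\mathrm{d}u}u,
\]
which is (\ref{spitzer}).

The continuous function $Q(t)=\P(\tau>t)$ has Laplace transform $\hat Q(s)=(1-\E e^{-s\tau})/s$. By (\ref{spitzer}), $-\hat Q'/\hat Q$ is the transform of $1-F$. Therefore
\[
tQ(t)=\int_0^t(1-F(u))Q(t-u)\rmd u,
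\]
that is, $Q(t)=\E[(1-F(tV_1))Q(tU_1)]$. Iterating and using $Q(0+)=1$ gives (\ref{stick}).

The integral in (\ref{spitzer}) equals $\E E_1(sM)$, and $0\le E_1(y)+\gamma+\log y\le y$. We have $\E M<\infty$ by (\ref{subm}), and $\E\log M>-\infty$ because $F(t)\le\lambda t$. Letting $s\downarrow0$ gives the mean. The last assertion follows from $\tau\ge M$ and Jensen's inequality. \Cox

\begin{rema}
For model (i) with $r=1$, expanding the product $F$ turns (\ref{spitzer}) into the formulas of \cite[Lemma 2]{BT} and \cite[Lemma 1]{V}. The passage from a cycle lemma to a logarithm is the one in Spitzer's identity \cite{Sp} and in the enumeration of circular codes \cite{BP}.
\end{rema}

\begin{thm}\label{t2}
(a) Let $T>0$ and suppose that $\delta=\E|M/T-1|\le1/4$. Then
\[
\sup_{u\ge0}|\P(\tau>uT)-\rho(u)|\le10\delta,\qquad|\log(\E\tau/T)-\gamma|\le10\delta .
\]
(b) Along any sequence of models, points $x$ and constants $T$, the ratio $\tau/T$ converges in law to $\xi$ if and only if $M/T\to1$ in probability. In that case all moments converge.
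\end{thm}
{\sl Proof.} We use the classical formulas $\rho(u)=\P(u\max_iV_i<1)$ and $\E\sum_if(V_i)=\int_0^1f(v)\rmd v/v$; see \cite{ABT}. Comparing the product in (\ref{stick}) with $\prod_i1_{\{tV_i<T\}}$ factor by factor, and using the formula for $\E\tau$, we bound both quantities in (a) by
\[
\int_0^\infty|F(t)-1_{\{t\ge T\}}|\frac{\mathrm{d}t}t=\E|\log(M/T)|.
\]
The range $t\ge T/2$ contributes at most $2\delta$. For $t<T/2$, (\ref{subm}) gives
\[
\lfloor T/2t\rfloor F(t)\le-\log(1-F(T/2))\le2F(T/2)\le4\delta.
\]
So $F(t)\le16\delta t/T$, and this range contributes at most $8\delta$. This proves (a).

If $M/T\to1$ in probability, then $\delta\to0$ by (\ref{subm}), and (a) applies. Once $F(2T)\ge1/2$, (\ref{stick}) and (\ref{subm}) give $\P(\tau>uT)\le\rho(\sqrt u)+2^{-\lfloor\sqrt u/2\rfloor}$, so the moments converge. Conversely, suppose that $\tau/T\to\xi$ in law. By (\ref{dick}), (\ref{spitzer}) and the continuity theorem for Laplace transforms, the measures $F(uT)\rmd u/u$ converge vaguely to $1_{\{u>1\}}\rmd u/u$. As $F$ is monotone, $M/T\to1$ in probability. \Cox

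\begin{coro}\label{cor}
In model (i), for integer $x$, define $T_x$ by $f(T_x)=1$, where
\[
f(t)=\sum_{i=0}^{x-r-1}e^{-(\lambda_{i+1}+\dots+\lambda_{i+r})t}.
\]
In model (ii) put $T_x=\frac12(\log x+\log\log x)$. In both cases $T_x$ is of order $\log x$, and as $x\to\infty$
\[
\E\tau_x=e^\gamma T_x+O(1),\qquad\sup_{u\ge0}|\P(\tau_x>uT_x)-\rho(u)|=O(1/\log x).
\]
\end{coro}
{\sl Proof.} By Theorem~\ref{t2} it suffices to check that $\E|M_x-T_x|=O(1)$.

For (i) we use the bounds of \cite[Section 3.2]{CMV}. Covering means that site $0$, and each block of $r$ consecutive sites in $[1,x-1]$, has had an arrival. Thus $1-F(t)\le e^{-c_1t}+f(t)$. The blocks form $r$ families of disjoint blocks, so $F(t)\le e^{-f(t)/r}$. It remains to note that $f(T_x+u)\le e^{-c_1u}$ and $f(T_x-u)\ge e^{c_1u}$ for $u\ge 0$, and that $rc_1T_x\le\log(x-r)\le rc_2T_x$.

For (ii), counting the centres followed by a gap longer than $2$ gives $1-F(t)\le e^{-t}+xte^{-2t}$. A given unit interval contains such a centre with probability $te^{-2t}$. Using every fourth unit interval, we get $F(t)\le\exp(-\lfloor x/4\rfloor te^{-2t})$. These two bounds give the claim. \Cox

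\begin{rema}
The order $1/\log x$ is attained in the original model. There $\rho(1)=1$, while (\ref{stick}) gives $\P(\tau_x\le T_x)\ge\E F(T_xV_1)\ge F(T_x-1)/T_x$, and $F(T_x-1)\to e^{-e}$.
\end{rema}

\section{Generalizations}\label{sec_gen}

Now let $G$ be an infinite, connected, locally finite graph with an origin $v_0$. Each vertex has a rate one Poisson process of {\it arrivals}, which make it occupied. An arrival at $v_0$ is an {\it ignition}: the occupied cluster of $v_0$ is emptied at once.

Call $G$ a {\it strip} if it has an automorphism with finitely many orbits. Every quasi-transitive $G$ with $p_c=1$ is a strip. Indeed, super-linear growth implies $p_c<1$ for quasi-transitive graphs \cite[Theorem 1.3]{DGRSY}. A quasi-transitive graph of linear growth is quasi-isometric to $\Z$ (see \cite{Tr}), so it has two ends. Finally, an automorphism that fixes both ends and moves a finite separating set far from itself has finitely many orbits.

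Let $\kappa$ be the least number of vertices separating the two ends of a strip. We partition the strip into finite connected {\it slices} $S_y$, $y\in\Z$, with $v_0\in S_0$, so that:
\begin{itemize}
\item an automorphism maps each $S_y$ to $S_{y+1}$;
\item edges join only equal or consecutive slices;
\item each $S_y$ contains a {\it cut}, a set of $\kappa$ vertices separating the lower slices from the higher ones.
\end{itemize}
To obtain the slices, divide the strip into long periodic slabs, keep the main component of each slab, and attach the remaining vertices periodically along shortest paths to these components. A {\it half-strip} is the subgraph on the slices $y\ge0$; for it, ignore all references to negative slices below. An example is $\Z_+\times H$ with $H$ finite and connected, where $\kappa=|H|$.

\begin{thm}\label{t3}
Let $G$ be a strip or a half-strip, initially vacant. Let $\tau_v(1)$ be the time of the first burnout of $v$, and $\tau_v(2),\tau_v(3),\dots$ the times between its successive burnouts. For every $j$, as $d={\rm dist}(v_0,v)\to\infty$,
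\[
\frac\kappa{\log d}\big(\tau_v(1),\dots,\tau_v(j)\big)\longrightarrow(\xi_1,\dots,\xi_j)\quad\mbox{in law},
\]
where the $\xi_i$ are independent copies of $\xi$. Moreover, there is $c=c(G)>0$ such that $\P(\tau_v(i)>t)\le2e^{-ct/\log d}$ for all $i$, $t$ and $d\ge2$. In particular $\E\tau_v(i)\sim e^\gamma\kappa^{-1}\log d$ for each $i$.
\end{thm}

On a strip a fire can travel backwards and can leave trees behind it, so Theorem~\ref{t1} does not apply. Most of the work is to show that these remnants are forgotten.

We need some terminology. Intervals such as $[p,q]$ refer to sets of slices. A slice is {\it full} if all its vertices are occupied, and {\it vacant} if none is. The {\it reach} of a fire is the highest slice in which it burns a vertex; the fire {\it reaches} $y$ if its reach is at least $y$. {\it Copies} are processes driven by the same arrivals, and a {\it fresh} copy starts from the vacant state. Constants $c,C>0$ depend only on $G$ and may change from line to line. Put
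\[
L(y)=\kappa^{-1}\log y,\qquad\eps=1/(16\kappa).
\]
A set of vertices makes an interval {\it solid} if it has a connected subset, within the interval, that contains a whole slice among any $\kappa$ consecutive ones. If the occupied vertices make an interval of positive slices solid, then a fire reaching its $\kappa$-th slice burns this subset. We shall often use two estimates.
\begin{itemize}
\item[(F1)] Let $0<\eta<1$. If at least $y/4$ slices of $[1,y)$ are initially vacant, then $y$ is reached by time $(1-\eta)L(y)$ with probability at most $\exp(-y^\eta/4)$.
\item[(F2)] The arrivals during a time $u$ fail to make a given interval of $n\ge\kappa$ slices solid with probability at most $Cne^{-\kappa u}$.
\end{itemize}
For (F1), each of those slices keeps its cut vacant with probability $y^{\eta-1}$. For (F2), failure requires either $\kappa$ consecutive slices that are not filled, or two filled slices at distance at most $\kappa$ that are not joined. In the latter case each of $\kappa$ disjoint paths between them, which exist by Menger's theorem, has a vertex without an arrival.

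A state is {\it $(m,R)$-clean} if, for every integer $y\ge m$, at most $y^{1-2\eps}$ slices of $[y,2y)\cap[1,R]$ are not vacant. Let $Y$ be a fresh copy, let $\sigma$ be the first time that a fire of $Y$ reaches $N$, and let $R$ be the reach of this fire. Let $X$ start from an $(m,R_0)$-clean state, where $R_0\ge N$. We say that {\it $X$ follows $Y$} if:
\begin{itemize}
\item[(R1)] $\sigma\ge(1-\eps)L(N)$, and the first fire of $X$ to reach $N$ occurs at time $\sigma$ and burns all of $S_N$;
\item[(R2)] $R\ne R_0$; if $R<R_0$, this fire of $X$ has reach $R$; if $R>R_0$, it has reach at least $R$ and burns a whole slice $S_g$ with $g\ge R_0+\kappa$;
\item[(R3)] $X$ is $(m,R)$-clean at time $\sigma$.
\end{itemize}
The next two lemmas are also proved in Section~\ref{sec_pf}.

\begin{lemma}\label{restart}
There is $\alpha\in(0,1)$ such that, for $m=\lceil\log N\rceil$, the copy $X$ follows $Y$ with probability at least $1-C(\log N)^{-\alpha}$.
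\end{lemma}

\begin{lemma}\label{sync}
For large $N$ and any two initial states, with probability at least $c$ the two copies agree on $[0,N]$ at all times after $C\log N$.
\end{lemma}

Given $N$ and a stopping time $\sigma_0$, define {\it trials} as follows. Let $Y_i$ be a fresh copy started at time $\sigma_{i-1}$, let $\sigma_i$ be the first time it reaches $N$, and let $R_i$ be the reach of that fire. The pairs $(\sigma_i-\sigma_{i-1},R_i)$ are i.i.d. The use of such restarted processes, and of decreasing runs of the $R_i$, comes from \cite[Section 3.3]{CMV}. The logarithm that identifies the limit in Step 3 below also linearizes the coarsening models of \cite{GM,FMRT}.

\medskip
{\sl Proof of Theorem~\ref{t3}.} Let $\tau[b]$ be the first time that a fresh process reaches $N(b)=\lceil e^{\kappa b}\rceil$, and put $\psi_b(s)=1-\E e^{-s\tau[b]}$.

{\it Step 1: one change of scale.} We claim that for $b\le b'\le3b/2$ there is a measure $\pi$ on $[0,b'+\sqrt{b'}]$, of mass at most $1$, such that uniformly in $s\ge0$
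\begin{equation}\label{step}
\psi_{b'}(s)=\psi_b(s)\exp\Big(\int e^{-st}\pi(\mathrm{d}t)\Big)+O(b^{-\alpha}).
\end{equation}
Run trials with $N=N(b)$ and $\sigma_0=0$. Put $R_0=N'=N(b')$ and $J=\min\{i\ge1:R_i\ge R_{i-1}\}$. Then $\P(J>i)\le1/i!$, so $\E J\le e$. By Lemma~\ref{restart}, outside an event of probability $O(b^{-\alpha})$, the process $X=Y_1$ follows $Y_i$ in every trial $i\le J$.

The times $\sigma_i$ depend only on the arrivals in the slices up to $N$. When $\sigma_i-\sigma_{i-2}\ge2(1-\eps)b$, (F2) therefore shows that the arrivals during $(\sigma_{i-2},\sigma_i]$ make $[N+1,N'+\kappa]$ solid, except with probability $Ce^{-cb}$. We may assume this for all $2\le i\le b$, and also that $J\le b$.

Under these assumptions $\tau[b']=\sigma_J$. This is clear if $J=1$. Otherwise, the fires at $\sigma_1,\dots,\sigma_{J-1}$ have reaches $R_1>\dots>R_{J-1}$, all below $N'$. The slices beyond $R_{J-1}$ are untouched during $(\sigma_{J-2},\sigma_J)$. By (R2) the fire at $\sigma_J$ burns a whole slice $S_g$ with $g\ge R_{J-1}+\kappa$, and solidity carries it from there to $N'$.

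Next, a telescoping sum gives
\[
1-\E e^{-s\sigma_J}=\psi_b(s)\sum_{i\ge0}\E\big[e^{-s\sigma_i};\,N'>R_1>\dots>R_i\big].
\]
By (R2), $\P(R_1=R_2)=O(b^{-\alpha})$. By exchangeability, the sum is therefore $\exp(\E[e^{-s\sigma_1};R_1<N'])+O(b^{-\alpha})$. Finally, by (F2), the arrivals up to time $b'+\sqrt{b'}$ fill $[N,N+\kappa]$ and make $[N+1,N'+\kappa]$ solid, except with probability $Ce^{-c\sqrt b}$. This bounds $\P(R_1<N',\ \sigma_1>b'+\sqrt{b'})$. Thus (\ref{step}) holds with $\pi(\mathrm{d}t)=\P(\sigma_1\in\mathrm{d}t,\ R_1<N')$, restricted to $[0,b'+\sqrt{b'}]$.

{\it Step 2: an a priori bound.} Put $\delta=\alpha/10$ and $b_0=b^{1-\delta}$. Iterate (\ref{step}) along $b_{i+1}=\min(3b_i/2,b)$. For large $b$ there are at most $3\delta\log b$ steps, and each multiplies the earlier errors by at most $e$. The total error is $O(b^{3\delta}b_0^{-\alpha}\log b)=o(1)$.

Let $\Pi_b$ be the sum of the measures $\pi$, rescaled by $t\mapsto t/b$, and let $\Lambda_b$ be the exponential of its mass. Then $\Pi_b$ is supported on $[0,1+b^{-1/2}]$, we have $\int x\,\Pi_b(\mathrm{d}x)\le2\sum_i b_i/b\le C$, and uniformly in $s\ge0$
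\begin{equation}\label{iter}
\psi_b(s/b)=\Lambda_b\,\psi_{b_0}(s/b)\exp\Big(-\int(1-e^{-sx})\,\Pi_b(\mathrm{d}x)\Big)+o(1).
\end{equation}
By (F1), $\psi_{b_0}(1/b)\ge cb_0/b$. Taking $s=1$ in (\ref{iter}) gives $\Lambda_b\le Cb/b_0$.

Let $\mu(b)$ be the supremum, over all initial states, of the expected time to reach $N(b)$. It is finite, since a period without ignitions can fill $[0,N(b)]$. From (\ref{iter}), uniformly in $u>0$,
\begin{equation}\label{quant}
\P(\tau[b]>u)\le2\psi_b(1/u)\le C\,\frac{b\,\mu(b_0)}{b_0\,u}+o(1).
\end{equation}
By Lemma~\ref{sync}, a process with any initial state agrees with the fresh copy on $[0,N(b)]$ after time $C_1b$, with probability at least $c$; we take $C_1\ge1$. By (F1), $\tau[2C_1b]>C_1b$ with probability tending to $1$. Apply (\ref{quant}) to $\tau[2C_1b]$, and put $b_*=(2C_1b)^{1-\delta}$. We find that from any state, $N(b)$ is reached by time $Cb\mu(b_*)/b_*$ with probability at least $c/3$. The Markov property gives $\mu(b)/b\le C\mu(b_*)/b_*$ for large $b$. Iterating this $O(\log\log b)$ times,
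\[
\mu(b)\le b(\log b)^C\quad\mbox{for large }b.
\]
The Markov property also gives $\E\tau[b]^2\le2\mu(b)^2$.

{\it Step 3: the limit.} By these bounds, $\psi_{b_0}(s/b)\sim s\,\E\tau[b_0]/b$ for each fixed $s>0$. Hence $\Lambda_b\E\tau[b_0]/b$ is bounded, by (\ref{iter}) with $s=1$. Take any subsequence along which it tends to some $\lambda\ge0$ and $x\,\Pi_b(\mathrm{d}x)$ tends weakly to a measure $\Pi$ on $[0,1]$. Along it,
\[
\psi_b(s/b)\to\psi(s)=\lambda s\exp\Big(-\int\frac{1-e^{-sx}}x\,\Pi(\mathrm{d}x)\Big).
\]
As $\psi(0+)=0$, the ratio $\tau[b]/b$ converges in law to a finite $\zeta$ with $1-\E e^{-s\zeta}=\psi(s)$. By (F1), $\zeta\ge1$, and so $\lambda>0$.

The function $-\log\psi(s)=\sum_i(\E e^{-s\zeta})^i/i$ is the Laplace transform of a positive measure $H$ on $[1,\infty)$. Differentiating it, and comparing with the formula for $\psi$, we obtain
\[
xH(\mathrm{d}x)+\Pi(\mathrm{d}x)=\mathrm{d}x\quad\mbox{on }[0,\infty).
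\]
Since $\Pi$ is a positive measure on $[0,1]$, this forces $H(\mathrm{d}x)=1_{\{x>1\}}\rmd x/x$. By (\ref{dick}), $\zeta$ has the law of $\xi$. Thus $\tau[b]/b\to\xi$ in law.

{\it Step 4: burnouts of a vertex.} By symmetry let $v\in S_n$ with $n>0$; then $\log d=\log n+O(1)$. Run $j$ trials with $N=n$ and $\sigma_0=0$. By Lemma~\ref{restart}, with probability tending to $1$ the first $j$ fires to reach $n$ occur at $\sigma_1,\dots,\sigma_j$, and each burns all of $S_n$. With Step 3, this proves the joint convergence.

For the tail bound, let $c,C$ be as in Lemma~\ref{sync}. Taking $j$ large, we see that for some $C'$ and all large $n$ the fresh copy burns $v$ during $(C\log n,C'\log n]$ with probability at least $1-c/2$. So from any initial state, $v$ burns by time $C'\log n$ with probability at least $c/2$. The Markov property gives the tail bound for large $d$. The finitely many remaining vertices are covered by decreasing the constant. \Cox

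\section{Proofs of the combinatorial and coupling results}\label{sec_pf}

{\sl Proof of Lemma~\ref{cycle}.} The second assertion is clear. For the first, extend the sequence periodically to trees $[a_i,b_i]$, $i\in\Z$. Consider the following equations for times $\beta_i$ and sets $B(u)\subset\Z$, $0\le u\le x$:
\begin{equation}\label{sched}
B(0)=\Z,\quad\beta_i=\min\{t\ge i:t\in B(a_i)\},\quad B(u)=\{\beta_i:a_i<u\le b_i\}\quad(u>0).
\end{equation}
In an evolution of the forest, they hold when $\beta_i$ is the step at which tree $i$ burns and $B(u)$ is the set of steps at which $u$ is reached.

The $a_i$ take finitely many values, and $B(u)$ involves only trees with $a_i<u$. By induction on these values, (\ref{sched}) has exactly one solution, and it is $m$-periodic. Each $B(u)$ is non-empty, because the trees cover $[0,x]$. The same induction shows that $B(u)\subset B(u')$ for $u'<u$. Indeed, an element $\beta_i$ of $B(u)$ lies in $B(u')$ if $a_i<u'$, and otherwise it lies in $B(a_i)$, where $u'\le a_i<u$. Let $k=|B(x)\cap[1,m]|$.

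Suppose that the shift starting at $j+1$ is a concatenation of primes. Repeating it gives a periodic evolution of the forest, which solves (\ref{sched}). By uniqueness, $j\in B(x)$ and the number of primes is $k$.

Conversely, let $j\in B(x)$. Then $j\in B(a_i)$ for all $i$, so $\beta_i\le j$ whenever $i\le j$. The $\beta_i$ with $i>j$ and the sets $B(u)\cap(j,\infty)$ therefore solve (\ref{sched}) with all indices restricted to $(j,\infty)$. The unique solution of that system is the evolution started from an empty forest after step $j$. Since $j+m\in B(x)$, the shift is a concatenation of primes. \Cox

We turn to strips. The following observation will be used repeatedly.
\begin{itemize}
\item[(G)] Suppose that two copies agree on $[g,g']$ just before a fire, and that $S_g$ and $S_{g'}$ are full. Suppose also that either $g<0<g'$, or $g>0$ and $g$ is reached in both copies or in neither. Then the same vertices of $[g,g']$ burn in both copies.
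\end{itemize}
Indeed, a path that leaves $[g,g']$ can return only through the same slice, which is full and connected, so the excursion can be removed. We may take $g=-\infty$ or $g'=\infty$. Also, $S_{g'}$ need not be full if one of the two fires stops before it.

Fix the constants
\[
k=40\kappa,\qquad w=2k+1,\qquad A=k+1,\qquad\ell=20Aw.
\]
Put $Z_y=[y-\ell,y+\ell]$. For a given $y$, call a fire {\it near} if it reaches $y-\ell$. Other fires do not touch $Z_y$ or the slices beyond it.

\begin{lemma}\label{local}
Let $y$ be large, $L=L(y)$ and $W=[t_0,t_0+AL]$. There are events $\G\subset\G'$, determined by the arrivals in $[0,2y]$ during $W$ and preserved by deleting ignitions, such that $\G$ fails with probability $O(y^{-10})$ and $\G'$ fails with probability $O(y^{-p})$ for every $p$. On $\G'$, for every copy:
\begin{itemize}
\item[(a)] the near fires in $[t_0+1,t_0+AL]$ are more than $(1-\eps)L$ apart, so there are at most $2A$ of them;
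\item[(b)] just before a near fire in $[t_0+\frac34L,t_0+AL]$, at most $y^{1-2\eps}$ slices of $[y,2y)$ are not full.
\end{itemize}
On $\G$, in addition:
\begin{itemize}
\item[(c)] just before such a fire, at most $k$ slices of $Z_y$ are not full;
\item[(d)] if two copies have the same near fires in $[t_0+L,t_0+AL]$, then at some time in this interval $Z_y$ is full in both;
\item[(e)] if every fire in $W$ has the same reach in two copies, then they agree on $S_y$ at the end of $W$.
\end{itemize}
\end{lemma}
{\sl Proof.} Divide $W$ into {\it cells} of length $(\log y)^{-3}$, and also into $4A$ {\it blocks} of length $L/4$. A {\it defect} is a pair consisting of a slice and a block in which some vertex of the slice has no arrival. Defects occur independently, each with probability $O(y^{-4\eps})$. Let $\G'$ be the event that:
\begin{itemize}
\item there are at most $(\log y)^2$ ignitions in the interior of $W$;
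\item for each cell, some slice in $[y/2,y-\ell)$ has arrivals at all its vertices in this cell, and its cut has no arrival during the next $(1-\eps)L+1$ time units within $W$;
\item there are at most $y^{1-2\eps}$ defects in $[y,2y)$.
\end{itemize}
For a given cell, the slices in the second condition succeed independently, each with probability at least $c(\log y)^{-C}y^{\eps-1}$. Poisson and binomial tail bounds now give the estimate for $\G'$. Let $\G$ require in addition at most $k$ defects in $Z_y$. This fails with probability $O(y^{-4\eps k})=O(y^{-10})$.

Consider a near fire at time $t\ge t_0+1$. Some cell in $[t-1,t)$ has no ignition, and the corresponding slice is full at the end of that cell. The first subsequent fire to touch this slice burns all of it, at time $t$ at the latest. Its cut then stays vacant up to time $t+(1-\eps)L$, or to the end of $W$. This proves (a).

A near fire as in (b) is thus preceded by a time $L/2$ without near fires, and this period contains a block. This gives (b) and (c).

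Two consecutive blocks after time $t_0+L$ contain at most one near fire. So more than $k$ of these $4k$ blocks contain none, and one of them has no defect in $Z_y$. At its end $Z_y$ is full, which proves (d).

After that time there are at most $2A$ near fires. Just before each, by (c), any $w$ consecutive slices of $Z_y$ include one that is full in both copies. By (G), each such fire shortens the interval of agreement by at most $w$ at either end. Since $2Aw<\ell$, (e) follows. \Cox

\begin{lemma}\label{persist}
Let $m\le m'\le\infty$. With probability at least $1-Cm^{-c}$, two copies that agree on $[-m,m']$ at time $0$ agree on $[-m/2-\sqrt t,\,m'/2]$ at every time $t$.
\end{lemma}
{\sl Proof.} We follow the two ends of an interval of agreement from fire to fire. We describe the right end when $m'<\infty$; the left end is treated in the same way, with $m$ in place of $m'$.

Consider first the period $[0,L(m')]$. Outside an event of probability $C(m')^{-c}$, the following hold. There are at most $(\log m')^2$ ignitions. They are at distance at least $(m')^{-1/(4|S_0|)}$ from each other and from $0$. In each waiting time before one of them, every run of $\lceil\sqrt{m'}\rceil$ slices in $[1,m']$ contains a slice that gets filled. By (G), the end stays beyond $y_0=\lceil7m'/8\rceil$ during this period.

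Put $t_{y_0}=L(m')$ and $t_{y+1}=t_y+kL(y)$. Assume, for all $y\ge y_0$, the event $\G$ for $y$ and $W=[t_y-L(y),t_{y+1}]$. This costs $O((m')^{-9})$. Suppose that the agreement extends to $y$ at time $t_y$. At a later fire in $W$, consider the cluster of $v_0$ within the interval of agreement; it is common to both copies.

If this cluster reaches $y-\ell$, the fire is near in both copies, and by (c) and (G) the end moves back by at most $w$. If it does not, the fire is near in neither copy and the end does not move, because any excursion past the other end passes a common full slice and can be removed as in (G). So the end stays beyond $y-2Aw$ up to time $t_{y+1}$, and the near fires are common. By (d) the end jumps to $y+\ell$ at some time, and afterwards it loses at most $2Aw$. Hence the agreement extends to $y+1$ at time $t_{y+1}$.

The end thus advances by one slice in time $kL(y)$. For large $m'$ it is therefore beyond $m'/2+\sqrt t$ at every time $t$. \Cox

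In Lemmas~\ref{clean}--\ref{follow} we may also condition on the absence of ignitions in an initial time interval. The proofs and constants are unchanged.

\begin{lemma}\label{clean}
For any initial state and any $t_1\ge0$, let $T$ be the first time after $t_1$ at which a fire reaches $N$. With probability at least $1-C/m$, the state at time $T$ is $(m,R)$-clean for every $R$ such that this fire reaches $R$ and $T\ge\frac34L(R)$.
\end{lemma}
{\sl Proof.} A fire empties every full slice that it reaches. By Lemma~\ref{local}(b), it suffices to have $\G'$ for each $y\ge m$, with $u=AL(y)$, on the window $[0,u]$ if $T\le u$ and on $[T-u,T]$ if $T>u$. The first window is deterministic, so only the second needs an argument.

For $t>\max(u,t_1)$, let $E_t$ be the following event. No fire reaches $N$ during $(t_1,t-u]$; and an ignition at time $t$ would reach $N$, if the ignitions in $(t-u,t)$ were deleted and the slices $[0,2y]$ were made full. This event is independent of the arrivals in $[0,2y]$ during $(t-u,t)$.

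Both modifications only add trees, so $T=t$ implies $E_t$. Conversely, suppose that $E_t$ holds, that $(t-u,t)$ contains no ignition, and that all other vertices of $[0,2y]$ have an arrival in $(t-u,t)$. Then an ignition at $t$ gives $T=t$. The last two conditions have probability at least $e^{-u}/2$. Apply the Mecke formula to the ignitions, integrating over the times $t$ at which they are allowed. It gives $\int\P(E_t)\rmd t\le2e^u$, and hence
\[
\P\big(T>u,\ \G'\mbox{ fails on }[T-u,T]\big)\le O(y^{-p})\int\P(E_t)\rmd t=O(y^{A/\kappa-p}).
\]
Take $p=A/\kappa+2$ and sum over $y\ge m$. \Cox

For a copy $X$, let $X^{(m)}$ be the copy whose initial state is that of $X$ with all slices beyond $2m$ emptied.

\begin{lemma}\label{thin}
If $X$ starts from an $(m,\infty)$-clean state, then with probability at least $1-Cm^{-c}$ every fire has the same reach in $X$ and in $X^{(m)}$.
\end{lemma}
{\sl Proof.} Let $D$ be the set of $y>2m$ for which $S_y$ is not initially vacant in $X$. For each $y\in D$, with $L=L(y)$, assume that:
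\begin{itemize}
\item $\G$ holds on the window $[0,AL]$;
\item neither copy has a near fire before time $(1-\eps)L$;
\item for each integer $i\in[0,AL]$, the arrivals during $[i,i+(1-\eps)L-1]$ make $Z_y$ solid.
\end{itemize}
By (F1), (F2) and cleanness, the total cost is at most $C\sum_{y\in D}y^{\eps-1}\log y\le Cm^{-c}$. As long as the reaches have agreed, Lemma~\ref{local}(a) shows that just before each near fire in $[0,AL]$, a common set of occupied vertices makes $Z_y$ solid in both copies.

Give each $y\in D$ a {\it core}, initially $[y,y]$. Enlarge it by $\kappa$ on both sides at each fire that is near for $y$, and delete it as soon as $Z_y$ is full in both copies. We show by induction over the fires that the reaches agree and that the copies differ only in the cores.

By the induction hypothesis and Lemma~\ref{local}(a),(d), a core still present at a fire has radius at most $2A\kappa$, and the time is at most $AL(y)$. Let $r$ be the smaller of the two reaches of this fire. If a core contains a slice at or below $r+1$, both fires enter its zone $Z_y$ by more than $\kappa$ slices. They therefore burn common full slices within distance $\kappa$ on both sides of the core.

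The copies agree from the last of these slices up to $r+1$, or on $(-\infty,r+1]$ if there is no such core. By (G), both reaches equal $r$. Applying (G) between these full slices also shows that no difference is created outside the enlarged cores. \Cox

\begin{lemma}\label{follow}
Let $X,Y,N$ be as in the definition of following, with $N>2m$. The probability that $X^{(m)}$ and $Y$ first reach $N$ at the same time, but $X$ does not follow $Y$, is at most $Cm^{-c}$. Consequently, given that there is no ignition in $[0,2\log m]$, the copy $X$ follows $Y$ with probability at least $1-Cm^{-c}$.
\end{lemma}
{\sl Proof.} The first time that $N$ is reached does not depend on the slices beyond $N$. Emptying them and applying Lemma~\ref{thin}, we may assume that $X$ first reaches $N$ at time $\sigma$. Let $D$ consist of $R_0$ and of the slices in $[N,R_0]$ that are not initially vacant in $X$. At a cost of $Cm^{-c}$, by (F1) and (F2), assume that:
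\begin{itemize}
\item $Y$ reaches no $y\ge N$ before time $(1-\eps)L(y)$;
\item the arrivals up to time $(1-\eps)L(N)$ fill $[N,N+3\ell]$;
\item for each $y\in D$ with $y>N+\ell$, the arrivals up to time $(1-\eps)L(y)-1$ make $Z_y$ solid.
\end{itemize}
The slices from $N$ onwards are untouched before $\sigma$. On them $X$ contains $Y$, and the two agree on $[N,R_0]\setminus D$. Hence (R1) holds and the fire of $X$ reaches $R$. Lemma~\ref{clean} now gives (R3), at a further cost of $C/m$.

For each $y\in D$ with $y\le R+1$, both fires burn a common full slice $S_g$ with $y+\kappa\le g\le R$. This follows from the second assumption if $y\le N+\ell$, and from the first and third otherwise. If $R_0\le R+1$, the choice $y=R_0$ gives (R2). If not, take $g$ for the largest such $y$, or $g=N$ if there is none. The copies agree on $[g,R+1]$, so by (G) the fire of $X$ has reach $R$. This proves the first assertion.

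For the second, except with probability $C/m$, all vertices of $[-2m,2m]$ other than $v_0$ have an arrival by time $2\log m$. Then $X^{(m)}$ and $Y$ agree on $[-2m,\infty)$ at that time, and Lemma~\ref{persist} applies. \Cox

It remains to remove the conditioning. Call two copies {\it $N$-close} if they agree on $[-\sqrt{\log N},N]$.

\begin{lemma}\label{gain}
For every $B\ge2$ there is $c_B>0$ such that the following holds for all large $N$. If two copies are $N$-close at time $0$, then with probability at least $c_B$ there is $s\in\{\log N,B\log N,B^2\log N\}$ such that:
\begin{itemize}
\item the copies are $e^{Bs/(2A)}$-close at time $Bs$;
\item in each copy, no fire in $(s,Bs]$ goes beyond both $N$ and all the fires in $[0,s]$.
\end{itemize}
\end{lemma}
{\sl Proof.} Let $j=\lceil2\kappa B^3\rceil$ and $N'=\lfloor N/2\rfloor$. Below, $m$ is a large constant depending on $j$. By Lemma~\ref{persist}, with probability $1-o(1)$ as $N\to\infty$, the copies agree on $[-\sqrt t,N/2]$ at every time $t$. On this event the fires reaching $N'$ occur at the same times in both copies, and all other fires have equal reaches.

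Let $\sigma_0$ be the first time after $\log N$ at which the first copy reaches $N'$. By Lemma~\ref{clean}, both copies are $(m,N')$-clean at $\sigma_0$ with probability at least $1/2$. Run $j$ trials at level $N'$ from $\sigma_0$, with $R_0=N'$. Condition on the absence of ignitions in the first $2\log m$ time units of each trial, an event of probability $m^{-2j}$.

The trials remain i.i.d., so $R_1\ge\dots\ge R_j$ with conditional probability at least $1/j!$. By Lemma~\ref{follow}, both copies follow $Y_i$ in every trial, except with conditional probability $Cjm^{-c}$. Choose $m$ so that this is at most $1/(2\,j!)$. All these events then hold together with probability at least $m^{-2j}/(4\,j!)-o(1)$.

In that case $R_1>\dots>R_j$, and $\sigma_j\ge j(1-\eps)L(N')\ge B^3\log N$. For $2\le i\le j$, the fire at $\sigma_i$ has reach $R_i$ in both copies, which is less than their reaches at $\sigma_1$. Thus, in $(\log N,\sigma_j]$, only the fires at $\sigma_0$ and $\sigma_1$ can have different reaches.

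One of the three intervals $(s,Bs]$ contains neither of these two times, and it has the second property. For $N/2\le y\le e^{Bs/(2A)}$, the window of length $AL(y)$ ending at $Bs$ lies in $[s,Bs]$. Lemma~\ref{local}(e) gives the first property, at a total cost of $O(N^{-9})$ for the three values of $s$. \Cox

{\sl Proof of Lemma~\ref{sync}.} We show that for large $N$ and any two initial states,
\begin{equation}\label{close}
\P(\mbox{the copies are $N$-close at some time before }C\log N)\ge c .
\end{equation}
The lemma follows from (\ref{close}) for $2N$ and Lemma~\ref{persist}.

Let $N_i=N_0^{2^i}$, where $N_0$ is a large constant. A period without ignitions makes the copies $N_0$-close at time $1$ with a positive probability that does not depend on their states. Suppose that they are $N_i$-close at a stopping time. By Lemma~\ref{persist}, they remain $N_i^{1/4}$-close for ever, except with probability $C(\log N_i)^{-c}$. These probabilities sum to at most $1/4$ if $N_0$ is large.

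While the copies are $N_i^{1/4}$-close, apply Lemma~\ref{gain} repeatedly with $B=16A$. Each application takes time $O(\log N_i)$ and makes them $N_{i+1}$-close with conditional probability at least $c_B$. So the expected time until they become $N_{i+1}$-close or cease to be $N_i^{1/4}$-close is $O(\log N_i)$. Summing over the $i$ with $N_i<N$ and using Markov's inequality gives (\ref{close}). \Cox

{\sl Proof of Lemma~\ref{restart}.} Put $t=L(N)/2$, with $N$ large. Both $X^{(m)}$ and $Y$ are initially vacant beyond $2m\le e^{\sqrt t}$. By (F1), outside an event of probability $O(1/t)$, neither reaches $N$ by time $t$, and
\begin{equation}\label{front}
\mbox{for all $u\ge\sqrt t$, no fire of either copy goes beyond $e^{3\kappa u}$ by time $u$.}
\end{equation}
By Lemma~\ref{follow}, it suffices to show that the two copies agree on $[0,\infty)$ from time $t$ onwards, with probability at least $1-Ct^{-c}$.

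Start a {\it round} at a time $u\ge\sqrt t$. By (\ref{close}), with conditional probability at least $c$ the copies are $e^u$-close at a stopping time $u'\in[u,C_1u]$. From $u'$, apply Lemma~\ref{gain} with $e^u$ in place of $N$ and with $B=6\kappa A(C_1+1)$. Call the round successful if its conclusion holds. A round ends by time $(C_1+B^3)u$, and succeeds with conditional probability at least $c\,c_B$.

Suppose that a round succeeds and that (\ref{front}) holds. Since $s\ge u$, no fire up to time $u'+Bs$ has gone beyond
\[
e^{3\kappa(u'+s)}\le e^{3\kappa(C_1+1)s}=e^{Bs/(2A)}.
\]
The copies are $e^{Bs/(2A)}$-close at that time. They therefore agree on the whole of $[-t^{1/4},\infty)$.

There is room for $c\log t$ successive rounds between $\sqrt t$ and $t$, so one of them succeeds with probability at least $1-Ct^{-c}$. Lemma~\ref{persist} with $m'=\infty$, applied at the first time of agreement on $[-t^{1/4},\infty)$, completes the proof. \Cox

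\end{document}
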